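\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem*{examples}{Examples}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

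\begin{document}

\title[Sharp conditions for maximal Fourier multipliers]
{Sharp regularity and summability conditions for maximal Fourier multiplier operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximal operator formed by dilating a Fourier multiplier over a set $E\subset(0,\infty)$.
For every $E$, we find the critical regularity for $L^p$ boundedness when the Besov norms of the dyadic pieces of the multiplier lie in $\ell^q$.
This extends a theorem of Lee and Seo and shows that it is sharp.
We also prove that $\sum_n\omega^*(n)^2/n<\infty$ is the optimal condition on the rearrangement $\omega^*$ of these norms, which answers a question of Grafakos, Honz\'ik and Seeger in the negative.
The decay rate they proposed is sufficient at infinity, but not at the origin.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded function $m$ on $\R^d$ and a nonempty set $E\subset(0,\infty)$, we put
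\[
\wh{T_mf}:=m\wh f,\qquad \cM_m^Ef(x):=\sup_{t\in E}\big|T_{m(t\,\cdot\,)}f(x)\big|
\]
for Schwartz functions $f$.
Known criteria for the $L^p(\R^d)$ boundedness of $\cM_m^E$ ask that the dyadic pieces of $m$ be regular and that their norms decay.
Our aim is to determine how much of each is needed.

Fix $\phi\in\mathscr S(\R^d)$ with $\wh\phi=1$ on $B(0,1)$ and $\wh\phi=0$ outside $B(0,2)$, and let $\wh\psi:=\wh\phi-\wh\phi(2\,\cdot\,)$.
For a function space $\cB$, we write
\[
\omega_j(m;\cB):=\|m(2^j\,\cdot\,)\wh\psi\|_{\cB},\qquad
\|m\|_{\Sigma^q(\cB)}:=\Big(\sum_{j\in\Z}\omega_j(m;\cB)^q\Big)^{1/q}.
\]
Usually $\cB$ is the Besov space $B_r^s:=B_{r,r}^s(\R^d)$.
Throughout, $1<p<\infty$ and
\[
p_-:=\min\{p,2\},\qquad p_+:=\max\{p,2\},\qquad
\frac1{p_0}:=\Big|\frac12-\frac1p\Big|=\frac1{p_-}-\frac1{p_+}.
\]
Let $E_k:=(2^{-k}E)\cap[1,2]$, and let $N(E_k,\delta)$ count the intervals $[l\delta,(l+1)\delta]$, $l\in\Z$, which meet $E_k$.
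The dimension
\[
\kappa(E):=\limsup_{\delta\to0}\,\frac{\log\sup_{k}N(E_k,\delta)}{\log(1/\delta)}
\]
governs spherical maximal functions, by Seeger--Wainger--Wright \cite{SWW}.
Duoandikoetxea--Vargas \cite{DV} used it to extend Rubio de Francia's theorem \cite{RdF} on multipliers of limited decay to general dilation sets.
Their $L^p$ range for such multipliers is recovered by the following result of Lee--Seo \cite[Theorem 1.1 and Remark 1]{LS}; the case $E=(0,\infty)$ had been treated in \cite{LS0}.

\begin{known}\label{thmA}
If $\kappa(E)<1$ and $m\in\Sigma^2(B_{p_0}^s)$ for some $s>\frac d{p_0}+\frac{\kappa(E)}{p_+}$, then $\cM_m^E$ is bounded on $L^p(\R^d)$.
\end{known}

With more regularity, far less than square summability is required.
Denote by $\omega^*(1)\ge\omega^*(2)\ge\cdots$ the nonincreasing rearrangement of a nonnegative sequence $\omega$, that is, $\omega^*(n):=\inf\{\lambda>0:\#\{j:\omega_j>\lambda\}<n\}$.
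The next two statements are due to Christ--Grafakos--Honz\'ik--Seeger \cite[Corollary 1.3]{CGHS} and Grafakos--Honz\'ik--Seeger \cite[Theorem 1.2]{GHS}, respectively.

\begin{known}\label{thmB}
Let $\omega_j:=\omega_j(m;L_s^{p_-})$, where $L^{p_-}_s$ is the Sobolev space.
\begin{enumerate}
\item If $s>d/p_-$ and $\sum_n\omega^*(n)/n<\infty$, then $\cM_m^{(0,\infty)}$ is bounded on $L^p(\R^d)$.
\item Suppose that
\begin{equation}\label{GHScond}
\omega^*(1)+\sum_{n\ge2}\frac{\omega^*(n)}{n\sqrt{\log n}}<\infty.
\end{equation}
Then $\cM_m^E$ is bounded on $L^p(\R^d)$ for $E=\{2^k:k\in\Z\}$ if $s>d/p_-$, and for $E=(0,\infty)$ if $s>d/p_-+\min\{1/p,1/p'\}$.
\end{enumerate}
\end{known}

As far as we know, \eqref{GHScond} has not been weakened; it is also the hypothesis in the recent extension \cite{CLWY} to spectral multipliers.
It says that the sequence
\begin{equation}\label{seq}
\big(2^{n/2}\,\omega^*(2^{2^n})\big)_{n\ge0}
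\end{equation}
belongs to $\ell^1$, while the counterexamples in \cite{CGHS} concern the case where this sequence is unbounded.
It was asked in \cite[Problem 3]{GHS} whether boundedness of \eqref{seq}, that is,
\begin{equation}\label{conj}
\omega^*(n)\lesssim(\log(2+n))^{-1/2},
\end{equation}
is sufficient when $s$ is large.

Our first result gives the critical regularity in $\Sigma^q$ for all $q$ and all $E$.
It involves a variant of $\kappa(E)$ which records how many of the sets $E_k$ are large.
For $\tau>0$ and $R\ge1$, let
\begin{align*}
\Gamma_\tau(E,R)&:=\sup_{F}\frac{\min\big\{R^d,\ \sum_{k\in F}N(E_k,1/R)\big\}}{(\#F)^\tau},\\
\kappa_\tau(E)&:=\limsup_{R\to\infty}\frac{\log\Gamma_\tau(E,R)}{\log R},
\end{align*}
where $F$ runs over the nonempty finite subsets of $\Z$.

\begin{theorem}\label{thm1}
Let $1<p<\infty$ and $1\le q<\infty$, let $E\subset(0,\infty)$ be nonempty, and set
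\[
s_{p,q}(E):=\frac d{p_0}+\frac{\kappa_{p_+/q}(E)}{p_+}.
\]
\begin{enumerate}
\item If $s>s_{p,q}(E)$, then $\|\cM_m^Ef\|_p\lesssim\|m\|_{\Sigma^q(B_{p_0}^s)}\|f\|_p$.
\item If $0<s<s_{p,q}(E)$, then $\cM_m^E$ is unbounded on $L^p(\R^d)$ for some $m\in\Sigma^q(B_{p_0}^s)\cap\Sigma^q(B_\infty^s)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk1}
Since $N(E_k,1/R)\le3R$, we have $\kappa_\tau(E)=\kappa(E)$ if $\tau\ge1$, and also if only finitely many $E_k$ are nonempty.
Thus the regularity index in Theorem~\ref{thmA} is sharp for each individual set $E$, and for $p>2$ one may replace $\Sigma^2$ by the larger class $\Sigma^p$ at no cost.
For $\tau<1$, the inequality $\min\{x,y\}\le x^{1-\tau}y^\tau$ gives $\kappa_\tau(E)\le(1-\tau)d+\tau\kappa(E)$, and so
\begin{equation}\label{explicit}
s_{p,q}(E)\le\frac d{\min\{p,2\}}-\frac{d-\kappa(E)}{\max\{p,q,2\}}.
\end{equation}
Equality holds when $2E=E$, as one sees by taking $\#F=\lceil R^d/N(E_0,1/R)\rceil$.
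Similarly, if infinitely many $E_k$ are nonempty, the choice $\#F=\lceil R^d\rceil$ gives $s_{p,q}(E)\ge d/p_--d/q$ for $q\ge p_+$.
\end{remark}

Letting $q\to\infty$, we see that logarithmic decay conditions cannot work with $s<d/p_-$, even for H\"older continuous multipliers (cf.\ \cite[Problem 2]{GHS}).
For $s>d/p_-$ we obtain the optimal decay.
Define
\[
\|\omega\|_\Lambda:=\Big(\sum_{n\ge1}\frac{\omega^*(n)^2}{n}\Big)^{1/2},\qquad
\vartheta_j:=\begin{cases}(\log j)^{-1/2},&j\ge2,\\0,&j\le1.\end{cases}
\]
Finiteness of $\|\omega\|_\Lambda$ means that \eqref{seq} belongs to $\ell^2$.

\begin{theorem}\label{thm2}
Let $1<p<\infty$ and $s>d/p_-$.
Suppose that
\[
\omega_j(m;B_{p_-}^s)\le\omega_j+C_0\vartheta_j\qquad\text{for all }j\in\Z,
\]
where $\omega_j\geq 0$ and $C_0\ge0$.
Then $\|\cM_m^{(0,\infty)}f\|_p\lesssim(\|\omega\|_\Lambda+C_0)\|f\|_p$.
\end{theorem}

The case $C_0=0$ already improves both parts of Theorem~\ref{thmB}.
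The next theorem shows that neither term in the hypothesis can be enlarged.

\begin{theorem}\label{thm3}
Let $1<p<\infty$, and suppose that $\{k:E_k\ne\emptyset\}$ contains arbitrarily long strings of consecutive integers.
Let $(\omega_j)_{j\in\Z}$ be positive, nondecreasing for $j\le0$, and nonincreasing for $j\ge0$.
The following are equivalent.
\begin{enumerate}
\item $\cM_m^E$ is bounded on $L^p(\R^d)$ for every $m\in C^\infty(\R^d\setminus\{0\})$ such that
\begin{equation}\label{class}
\big\|\partial^\gamma\big(m(2^j\,\cdot\,)\wh\psi\,\big)\big\|_\infty\le C_\gamma\,\omega_j\quad\text{for all $j$ and all multi-indices $\gamma$.}
\end{equation}
\item $\displaystyle\sum_{j\ge1}\frac{\omega_{-j}^2}{j}<\infty$ \ and \ $\displaystyle\sup_{j\ge2}\omega_j\sqrt{\log j}<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm3} applies to $E=(0,\infty)$ and to $E=\{2^k:k\in\Z\}$.
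Let $(b_n)$ be any nonincreasing positive sequence with $\sum_nb_n^2/n=\infty$.
Then $\omega_j:=b_{2|j|+1}$ satisfies $\omega^*(n)\le b_n$ and violates (2).
Hence $\|\omega\|_\Lambda<\infty$ is the weakest sufficient condition on $\omega^*$.
In particular \eqref{conj} is not sufficient, so \cite[Problem 3]{GHS} has a negative answer.
We do not treat the case $s=s_{p,q}(E)$ of Theorem~\ref{thm1}, nor the analogue of Theorem~\ref{thm3} for sparser sets $E$.
\end{remark}

Following \cite{GHS}, we compare multiplier operators with dyadic martingales.
In \cite{CGHS,GHS} the multiplier is cut along the level sets of $\omega$ and the resulting bounds are added, which leads to $\ell^1$ conditions.
We treat all level sets at once, by means of a convex function adapted to $\omega$.
Building such functions by regularizing a maximum over the simplex is a standard method in online learning; see Rakhlin--Sridharan \cite{RS} for the link between that subject and martingale inequalities.
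For Theorem~\ref{thm1}~(1) we also use square functions and bilinear interpolation, as in \cite{LS0,LS}.
The counterexample for Theorem~\ref{thm3} is a weighted tree construction, in the spirit of the one Karagulyan \cite{Ka} used for directional Hilbert transforms.

\begin{examples}\
\begin{enumerate}
\item Suppose that $|\partial^\gamma m(\xi)|\le C_\gamma(1+|\xi|)^{-a}$ for all $\gamma$, where $a>0$.
By \cite{DV}, $\cM_m^E$ is bounded on $L^p(\R^d)$ if $a>d/p_0+\kappa(E)/p_+$.
For every $E$, this is false when $a<d/p_0+\kappa(E)/p_+$; see Remark~\ref{rmkDV}.

\item Suppose that $\omega_j(m;B_\infty^s)\lesssim(1+|j|)^{-b}$ with $0<b\le1/2$, a rate too slow for Theorem~\ref{thmA}.
By \eqref{explicit}, $\cM_m^E$ is bounded on $L^2(\R^d)$ once $s>d/2-b(d-\kappa(E))$, whereas Theorem~\ref{thmB} needs $s>d/2$.

\item If $m$ vanishes near the origin and
\[
|\partial^\gamma m(\xi)|\le C_\gamma|\xi|^{-|\gamma|}\big(\log\log(10+|\xi|)\big)^{-1/2},
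\]
then $\cM_m^{(0,\infty)}$ is bounded on $L^p(\R^d)$ for $1<p<\infty$.
For $m$ supported near the origin, the condition
\[
|\partial^\gamma m(\xi)|\le C_\gamma|\xi|^{-|\gamma|}\big(\log\log\tfrac1{|\xi|}\big)^{-1/2}\big(\log\log\log\tfrac1{|\xi|}\big)^{-b}
\]
guarantees boundedness if and only if $b>1/2$.
Theorem~\ref{thmB} covers $b>1$.
\end{enumerate}
\end{examples}

\subsubsection*{Notation}
Constants implicit in $\lesssim$ may depend on $d$, the exponents and the cut-off functions, and in Theorem~\ref{thm1} also on $E$.
We write $\|\cM_m^E\|$ for the operator norm on $L^p(\R^d)$.
We fix $\chi\in C_c^\infty(\{1/8<|\xi|<8\})$ with $\chi=1$ on $\{1/4\le|\xi|\le4\}$.

\section{Preliminaries}

\subsection{Besov spaces}
Let $\Delta_0h:=\phi*h$, and $\wh{\Delta_\ell h}:=\wh\psi(2^{-\ell}\,\cdot\,)\wh h$ for $\ell\ge1$.
The norm of $h$ in $B_r^s$ is the $\ell^r$ norm of $(2^{\ell s}\|\Delta_\ell h\|_r)_{\ell\ge0}$.
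We use the following standard facts, for which we refer to \cite{BL,Tr}.

\begin{lemma}\label{besov}
Let $1\le r\le\infty$ and $s>0$.
\begin{enumerate}
\item Multiplication by a $C_c^\infty$ function is bounded on $B_r^s$.
So is $h\mapsto h(t\,\cdot\,)$, locally uniformly in $t>0$.
\item If $1\le v\le r$ and $0<\sigma<s$, then $\|h\|_{B_v^\sigma}\lesssim\|h\|_{B_r^s}$ for $h$ supported in a fixed compact set.
\item If $M>s$ is an integer and $R\ge1$, then $\|h\|_{B_r^s}\lesssim R^s\sum_{|\gamma|\le M}R^{-|\gamma|}\|\partial^\gamma h\|_r$.
\item $B_r^{s+d/r}\subset B_\infty^s\subset L^\infty$, and $B_2^s=L^2_s$.
\item If $r_1<\infty$ and $0<\theta<1$, then $[B_{r_0}^{s_0},B_{r_1}^{s_1}]_\theta=B_r^s$, where $\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$ and $s=(1-\theta)s_0+\theta s_1$.
\end{enumerate}
\end{lemma}

\subsection{Discretization of the dilations}
For $R\in\{1,2,4,\dots\}$, let $A_R$ be the set of pairs $(k,l)\in\Z^2$ such that $R\le l<2R$ and $[l/R,(l+1)/R]$ meets $E_k$.
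Each $k$ occurs in at most $\min\{R,N(E_k,1/R)\}$ pairs.

\begin{lemma}\label{discrete}
Let $1<r\le\infty$ and $s>d/r$, and suppose that $\bar\omega_j:=\max_{|i|\le4}\omega_{j+i}(m;B_r^s)$ is a bounded sequence.
Then there are multipliers $\mu_{R,u}^\alpha$, $\alpha\in A_R$, $u\in[-1,1]$, such that
\begin{equation}\label{disc1}
\cM_m^Ef\le\sum_{R=1,2,4,\dots}\int_{-1}^1\sup_{\alpha\in A_R}\big|T_{\mu_{R,u}^\alpha}f\big|\dd u
\end{equation}
and, for every $\sigma>0$ and $1\le v\le r$,
\begin{equation}\label{disc2}
\omega_j\big(\mu_{R,u}^{(k,l)};B_v^\sigma\big)\lesssim R^{\sigma-s}\,\bar\omega_{j+k}.
\end{equation}
\end{lemma}

\begin{proof}
For $R=2^\ell$, put $h_i:=\chi\cdot\Delta_\ell\big(m(2^i\,\cdot\,)\wh\psi\,\big)$ and $m^R:=\sum_ih_i(2^{-i}\,\cdot\,)$.
By Bernstein's inequality, $m=\sum_Rm^R$ uniformly on $\R^d\setminus\{0\}$, and
\begin{equation}\label{bern}
\|\partial^\gamma h_i\|_v\lesssim\|\partial^\gamma h_i\|_r\le C_\gamma R^{|\gamma|-s}\omega_i(m;B_r^s).
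\end{equation}
The functions $R^{-1}\xi\cdot\nabla h_i$ obey the same bounds.
Define
\[
\mu_{R,u}^{(k,l)}(\xi):=\begin{cases}
m^R\big(2^k\frac lR\,\xi\big),&-1\le u<0,\\[2pt]
\partial_u\big[m^R\big(2^k\frac{l+u}R\,\xi\big)\big],&0\le u\le1.
\end{cases}
\]
The fundamental theorem of calculus gives \eqref{disc1}.
On the support of $\wh\psi$ we have
\[
\mu_{R,u}^{(k,l)}(2^j\xi)=\sum_{|i-j-k|\le4}\wt h_i(2^{j+k-i}t\xi)
\]
for some $t\in[1,2]$, where $\wt h_i$ is $h_i$ or $(tR)^{-1}\xi\cdot\nabla h_i$.
Hence \eqref{disc2} follows from \eqref{bern} and Lemma~\ref{besov}~(1), (3).
\end{proof}

\section{Proofs of Theorem~\ref{thm1}~(1) and Theorem~\ref{thm2}}

\subsection{Useful lemmas}
Let $A$ be a countable set.
We call a nonnegative array $(w_j^\alpha)_{j\in\Z,\alpha\in A}$ \emph{$W$-admissible} if one of the following holds.
\begin{itemize}
\item[(I)] There is a nonincreasing sequence $(b_n)_{n\ge1}$ with $\sum_nb_n^2/n\le W^2$ which, for every $j$, dominates the nonincreasing rearrangement of $(w_j^\alpha)_{\alpha\in A}$.
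\item[(II)] There is a map $k:A\to\Z$, at most $L$-to-one, such that $w_j^\alpha\le\vartheta_{j+k(\alpha)}$, and $W=\sqrt{\log(2L)}$.
\end{itemize}
In both cases $w_j^\alpha\le2W$.
Admissibility is preserved if we shift $j$ or pass to a subset of $A$.
The upper bounds in this paper rest on the following martingale inequality.

\begin{lemma}\label{mart}
Let $A$ be finite and let $(w_n^\alpha)$ be $W$-admissible.
Let $(\cF_n)_{n_0\le n\le n_1}$ be increasing finite $\sigma$-algebras on a probability space.
For $n_0\le n<n_1$, suppose that $Y_n^\alpha$ is $\cF_{n+1}$-measurable, that $G_n\ge0$ is $\cF_n$-measurable, and that
\[
\bE[Y_n^\alpha\,|\,\cF_n]=0,\qquad|Y_n^\alpha|\le w_n^\alpha G_n.
\]
Then
\[
\Big\|\max_{\alpha}\Big|\sum_nY_n^\alpha\Big|\Big\|_p\le C_pW\Big\|\Big(\sum_nG_n^2\Big)^{1/2}\Big\|_p.
\]
\end{lemma}

\begin{proof}
We take for granted, until Subsections~\ref{caseI} and \ref{caseII}, that with an absolute constant $C$,
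\begin{equation}\label{core}
\bE\max_\alpha\Big|\sum_nY_n^\alpha\Big|\le CW\qquad\text{whenever}\quad\sum_nG_n^2\le1\ \text{ a.s.}
\end{equation}
The lemma then follows by the good-$\lambda$ method (see \cite{Bu}).
Let $X_n:=(\sum_{i<n}Y_i^\alpha)_\alpha\in\ell^\infty(A)$, $X^*:=\max_n\|X_n\|$, and $S:=W(\sum_nG_n^2)^{1/2}$.
For $\lambda>0$ and $0<\eps\le1/4$, let $\fn_1,\fn_2,\fn_3$ be the first times $n$ at which
\[
\|X_n\|>\lambda,\qquad\|X_n\|>2\lambda,\qquad W^2\sum_{i\le n}G_i^2>\eps^2\lambda^2,
\]
respectively (or $\infty$ if there is none).
These are stopping times.
Let $\wt Y_n$ and $\wt G_n$ be the products of $Y_n$ and $G_n$ with the indicator of $\{\fn_1\le n<\min(\fn_2,\fn_3)\}\in\cF_n$.
Then $W^2\sum_n\wt G_n^2\le\eps^2\lambda^2$.
On $\{X^*>2\lambda,\ S\le\eps\lambda\}$ we have $\fn_3=\infty$ and $\|X_{\fn_1}\|\le\lambda+2\eps\lambda$, so that
\[
\Big\|\sum_n\wt Y_n\Big\|=\|X_{\fn_2}-X_{\fn_1}\|\ge\lambda/2.
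\]
We apply \eqref{core}, rescaled, to $\wt Y$ conditionally on each event $\{\fn_1=n\}$.
By Chebyshev's inequality,
\[
\bP(X^*>2\lambda,\ S\le\eps\lambda)\le2C\eps\,\bP(X^*>\lambda).
\]
Integration in $\lambda$ gives $2^{-p}\|X^*\|_p^p\le2C\eps\|X^*\|_p^p+\eps^{-p}\|S\|_p^p$, and it remains to take $\eps$ small.
\end{proof}

Next we pass from martingales to multipliers.
The pointwise bound \eqref{pointwise} below is a version of the estimates in \cite[Section 4]{GHS}.

\begin{lemma}\label{family}
Let $\sigma>d/p_-$, and let $(\mu^\alpha)_{\alpha\in A}$ be multipliers for which the array $w_j^\alpha:=\omega_j(\mu^\alpha;B_{p_-}^\sigma)$ is $W$-admissible.
Then
\[
\Big\|\sup_{\alpha\in A}|T_{\mu^\alpha}f|\Big\|_p\lesssim W\|f\|_p.
\]
\end{lemma}

\begin{proof}
By approximation and Fatou's lemma, we may assume that $A$ is finite and $\wh f\in C_c^\infty(\R^d\setminus\{0\})$.
Put
\[
h_j^\alpha:=\mu^\alpha(2^j\,\cdot\,)\wh\psi,\qquad f_j:=T_{\chi(2^{-j}\,\cdot\,)}f,\qquad u_j^\alpha:=T_{h_j^\alpha(2^{-j}\,\cdot\,)}f_j,
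\]
so that $T_{\mu^\alpha}f=\sum_ju_j^\alpha$ is a finite sum.
Choose $1<v<p_-$ and $\beta$ with $d/v<\beta<\sigma$, and set
\[
g_j(x):=\Big(\int_{\R^d}\frac{|f_j(x-2^{-j}y)|^v}{(1+|y|)^{\beta v}}\dd y\Big)^{1/v}.
\]
Then $g_j^v\lesssim M(|f_j|^v)$, where $M$ is the Hardy--Littlewood maximal operator.
Moreover $g_j(x)\lesssim g_j(x')$ if $|x-x'|\le\sqrt d\,2^{-j}$.

Let $h$ be one of the functions $\xi_ih_j^\alpha$ or $\xi_i|\xi|^{-2}h_j^\alpha$, $1\le i\le d$.
The Hausdorff--Young inequality and Lemma~\ref{besov}~(1), (2) give
\[
\big\|(1+|\cdot|)^\beta\,\wh h\,\big\|_{v'}\lesssim\sum_{\ell\ge0}2^{\ell\beta}\|\Delta_\ell h\|_v\lesssim w_j^\alpha.
\]
By H\"older's inequality, it follows that there is a smooth vector field $U_j^\alpha$ with
\[
u_j^\alpha=2^{-j}\operatorname{div}U_j^\alpha,\qquad 2^{-j}|\nabla u_j^\alpha|+|U_j^\alpha|\lesssim w_j^\alpha g_j.
\]
Let $Q$ be a dyadic cube of side $2^{-n}$.
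If $n\ge j$, the oscillation of $u_j^\alpha$ on $Q$ is $\lesssim2^{j-n}w_j^\alpha\inf_Qg_j$.
If $n\le j$, let $Q'$ be the set of points of $Q$ within distance $2^{-j}$ of $\partial Q$.
Then $|Q'|\lesssim2^{n-j}|Q|$, and the divergence theorem yields
\[
\Big|\frac1{|Q|}\int_Qu_j^\alpha\Big|
\lesssim\frac{w_j^\alpha2^{-j}}{|Q|}\int_{\partial Q}g_j
\lesssim\frac{w_j^\alpha}{|Q|}\int_{Q'}g_j
\lesssim w_j^\alpha2^{(n-j)/v'}\Big(\frac1{|Q|}\int_Qg_j^v\Big)^{1/v}.
\]
Let $\bE_n$ denote averaging over the dyadic cubes of side $2^{-n}$, and let $\bD_n:=\bE_{n+1}-\bE_n$.
The two cases together show that
\begin{equation}\label{pointwise}
|\bD_nu_j^\alpha|\lesssim2^{-|n-j|/v'}\,w_j^\alpha\,(\bE_ng_j^v)^{1/v}\qquad(n,j\in\Z).
\end{equation}

Since $u_j^\alpha$ is continuous and square integrable, $u_j^\alpha=\sum_{i\in\Z}\bD_{j+i}u_j^\alpha$ pointwise.
For fixed $i$, we apply Lemma~\ref{mart} to $Y_n^\alpha:=\bD_nu_{n-i}^\alpha$ on each dyadic cube of the coarsest generation that occurs, and add the $p$-th powers.
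By \eqref{pointwise},
\[
\Big\|\max_\alpha\Big|\sum_j\bD_{j+i}u_j^\alpha\Big|\Big\|_p
\lesssim2^{-|i|/v'}W\Big\|\Big(\sum_j\big(MM(|f_j|^v)\big)^{2/v}\Big)^{1/2}\Big\|_p.
\]
The last norm is $\lesssim\|f\|_p$, by the boundedness of $M$ on $L^{p/v}(\ell^{2/v})$ (see \cite{FS}) and the Littlewood--Paley inequality.
Summing over $i$ finishes the proof.
\end{proof}

The third lemma trades summability for regularity.

\begin{lemma}\label{interp}
Let $p_+\le q<\infty$, $\frac1r=\frac1{p_-}-\frac1q$ and $\sigma>d/r$.
Then, for every countable family of multipliers,
\begin{equation}\label{lq}
\Big\|\sup_{\alpha\in A}|T_{\mu^\alpha}f|\Big\|_p\lesssim\sup_j\Big(\sum_{\alpha\in A}\omega_j(\mu^\alpha;B_r^\sigma)^q\Big)^{1/q}\|f\|_p.
\end{equation}
\end{lemma}

\begin{proof}
Call a triple $(p,q,r)$ \emph{good} if \eqref{lq} holds for all $\sigma>d/r$.
The following triples are good.
\begin{itemize}
\item[(a)] $(2,2,\infty)$. Bound the supremum by the $\ell^2(A)$ norm and use Plancherel's theorem.
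\item[(b)] $(p,2,2)$ for $1<p<\infty$. In this case \eqref{lq} holds with the $\ell^2(A)$ norm on the left, by the H\"ormander multiplier theorem for Hilbert space valued multipliers (see \cite{RRT} and \cite[Subsection 3.2]{LS}).
\item[(c)] $(p,q,p_-)$ for $1<p,q<\infty$. This is Lemma~\ref{family} in case (I), with $b_n$ a multiple of $n^{-1/q}$.
\end{itemize}

For finite $A$ and $J\geq 1$, consider the bilinear map
\[
\big((h_j^\alpha),f\big)\mapsto\Big(\sum_{|j|\le J}T_{(\chi h_j^\alpha)(2^{-j}\,\cdot\,)}f\Big)_{\alpha\in A}.
\]
Inequality \eqref{lq} is equivalent to the boundedness of this map from $\ell^\infty_j(\ell^q_\alpha(B_r^\sigma))\times L^p$ to $L^p(\ell^\infty_\alpha)$, uniformly in $A$ and $J$.
One direction follows from Lemma~\ref{besov}~(1); for the other, take $h_j^\alpha=\mu^\alpha(2^j\,\cdot\,)\wh\psi$ and let $J\to\infty$.
Therefore, by bilinear complex interpolation \cite[Theorem 4.4.1]{BL} and Lemma~\ref{besov}~(5), the good triples form a convex set in the coordinates $(1/p,1/q,1/r)$.
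Also, by Lemma~\ref{besov}~(2), $(p,q,r)$ is good if $(p,q,v)$ is good for values $1/v>1/r$ arbitrarily close to $1/r$.

Let $p<2$ and $q=2$.
Interpolating (a) with $(p_1,2,2)$ and letting $p_1\to1$, we find that $(p,2,p_0)$ is good.
For $p=q=2$ this is (a).

Let $p\le2<q$.
We interpolate $(p,2,p_0)$ with $(p,q_1,p)$, where $\frac1q=\frac{1-\theta}2+\frac\theta{q_1}$.
This gives $\frac1v=\frac1p-\frac1q+\frac\theta{q_1}$, and we let $q_1\to\infty$.

Let $2<p\le q$.
For $1-2/q<\theta<1$ there are $p_1,q_1\in(2,\infty)$ with $\frac1p=\frac{1-\theta}2+\frac\theta{p_1}$ and $\frac1q=\frac{1-\theta}2+\frac\theta{q_1}$.
Interpolating (a) with $(p_1,q_1,2)$ gives $1/v=\theta/2$, and we let $\theta\to1-2/q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}~(1)}
For $q<p_+$ we have $\Sigma^q\subset\Sigma^{p_+}$ and $s_{p,q}(E)=s_{p,p_+}(E)$.
So we may assume that $\tau:=p_+/q\le1$.
Normalize $\|m\|_{\Sigma^q(B_{p_0}^s)}=\|f\|_p=1$ and apply Lemma~\ref{discrete} with $r=p_0$; note that $\|\bar\omega\|_{\ell^q}\lesssim1$.
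Fix $R$, $u$ and $\eps>0$.
For $n\in\{1,2,4,\dots\}$ with $n\le3R$, let
\[
\cK:=\{k:n\le N(E_k,1/R)<2n\},\qquad J:=\#\cK\in[0,\infty].
\]
We claim that
\begin{equation}\label{oneclass}
\mathcal N:=\Big\|\sup_{(k,l)\in A_R,\ k\in\cK}\big|T_{\mu_{R,u}^{(k,l)}}f\big|\Big\|_p
\lesssim R^{d/p_0+\eps-s}\,\Gamma_\tau(E,R)^{1/p_+}.
\end{equation}

Suppose first that $0<Jn\le R^d$.
Taking $F=\cK$ shows that $\Gamma_\tau(E,R)\ge nJ^{1-\tau}$.
We use Lemma~\ref{interp} with $p_+$ in place of $q$, then \eqref{disc2} and H\"older's inequality, to obtain
\[
\mathcal N\lesssim R^{d/p_0+\eps-s}\sup_j\Big(n\sum_{k\in\cK}\bar\omega_{j+k}^{\,p_+}\Big)^{1/p_+}
\lesssim R^{d/p_0+\eps-s}\big(nJ^{1-\tau}\big)^{1/p_+}.
\]

Suppose next that $Jn>R^d$.
Taking $F\subset\cK$ with $\#F=\lceil R^d/n\rceil\le4R^d/n$ shows that $\Gamma_\tau(E,R)\gtrsim R^{d(1-\tau)}n^\tau$.
We now use Lemma~\ref{interp} with the given $q$.
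Since $1/p_--1/q\ge1/p_0$, we may again apply \eqref{disc2}, and
\[
\mathcal N\lesssim R^{d/p_--d/q+\eps-s}\,n^{1/q}=R^{d/p_0+\eps-s}\big(R^{d(1-\tau)}n^\tau\big)^{1/p_+}.
\]

This proves \eqref{oneclass}.
There are $O(\log(2R))$ values of $n$, and $\Gamma_\tau(E,R)\lesssim R^{\kappa_\tau(E)+\eps}$.
Hence \eqref{disc1} gives
\[
\|\cM_m^Ef\|_p\lesssim\sum_{R=1,2,4,\dots}\log(2R)\,R^{s_{p,q}(E)+2\eps-s},
\]
which is finite for small $\eps$.\qed

\subsection{Proof of Theorem~\ref{thm2}}
Let $m'$ be the sum of the pieces $m\wh\psi(2^{-j}\,\cdot\,)$ with $\omega_j\ge C_0\vartheta_j$, and let $m''$ be the sum of the others.
Then
\[
\omega_j(m';B_{p_-}^s)\lesssim\max_{|i|\le1}\omega_{j+i},\qquad
\omega_j(m'';B_{p_-}^s)\lesssim C_0\max_{|i|\le1}\vartheta_{j+i}.
\]
Fix $\sigma\in(d/p_-,s)$, and apply Lemma~\ref{discrete} to $m'$ and $m''$ with $E=(0,\infty)$ and $v=r=p_-$.
Recall that each $k$ occurs at most $R$ times in $A_R$.

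For $m'$, the array in \eqref{disc2} is $\lesssim R^{\sigma-s}\max_{|i|\le5}\omega_{j+k+i}$.
For each $j$, its rearrangement in $(k,l)$ is therefore $\lesssim R^{\sigma-s}\omega^*(\lceil n/(11R)\rceil)$, and
\[
\sum_{n\ge1}\frac{\omega^*(\lceil n/(11R)\rceil)^2}{n}\lesssim\log(2R)\,\|\omega\|_\Lambda^2.
\]
So (I) applies.
For $m''$, the array is $\lesssim C_0R^{\sigma-s}\vartheta_{j+k+5}$.
After division by a constant multiple of $C_0R^{\sigma-s}$, it satisfies (II) with $L=R$.
Lemma~\ref{family} and \eqref{disc1} now give
\[
\|\cM_m^{(0,\infty)}f\|_p\lesssim\sum_{R=1,2,4,\dots}R^{\sigma-s}\sqrt{\log(2R)}\,\big(\|\omega\|_\Lambda+C_0\big)\|f\|_p,
\]
and the series converges.\qed

\medskip

We still owe the proof of \eqref{core}.
Adjoin to $A$ one index with $Y^\alpha=0$ and $w^\alpha=0$, and treat $\pm\operatorname{Re}Y$ and $\pm\operatorname{Im}Y$ separately.
It then suffices to bound $\bE\max_\alpha\sum_nY_n^\alpha$ for real $Y_n^\alpha$.

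\subsection{Estimate \eqref{core} in case (I)}\label{caseI}
We may assume that $W=1$, so that $b_n\le1$.
For $0<u\le1$, define
\[
\beta(u):=b_{\lceil u^{-1/4}\rceil}^2+u^{1/2}.
\]
This function has two properties. First,
\begin{equation}\label{beta1}
\int_0^1\beta(u)\frac{\dd u}u=4\sum_{n\ge2}b_n^2\log\frac n{n-1}+2\le10.
\end{equation}
Second,
\begin{equation}\label{beta2}
\frac{u\,b_n^2}{\beta(u)}\le u+n^{-2}\qquad\text{for all }n\ge1.
\end{equation}
Indeed, if $n\ge u^{-1/4}$ then $b_n^2\le\beta(u)$, and otherwise $u/\beta(u)\le u^{1/2}<n^{-2}$.

Let $\Phi(u):=\int_0^u\int_t^1\beta(z)z^{-1}\dd z\dd t$.
By \eqref{beta1}, $0\le\Phi(u)\le10u$ and $\Phi'$ is absolutely continuous on $[0,1]$, with $\Phi''(u)=-\beta(u)/u$ almost everywhere.
For $x\in\R^A$ and a probability vector $\rho$ on $A$, set
\[
H_x(\rho):=\rho\cdot x+\sum_\alpha\Phi(\rho_\alpha),\qquad\Psi(x):=\max_\rho H_x(\rho).
\]
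By strict concavity, the maximum is attained at a unique point $\rho(x)$.
Clearly $\max_\alpha x_\alpha\le\Psi(x)$ and $\Psi(0)\le10$.
We claim that, if the rearrangement of $(|y_\alpha|)_\alpha$ is dominated by $(Gb_n)_n$, then
\begin{equation}\label{smooth}
\Psi(x+y)\le\Psi(x)+\rho(x)\cdot y+\tfrac32G^2.
\end{equation}

Let $\rho'$ be any probability vector.
Put $e:=\rho'-\rho(x)$, and for $0<\theta<1$ put
\[
\rho^\theta:=\rho(x)+\theta e,\qquad Q(\theta):=\sum_{e_\alpha\ne0}e_\alpha^2\,\frac{\beta(\rho_\alpha^\theta)}{\rho_\alpha^\theta};
\]
note that $\rho^\theta_\alpha>0$ when $e_\alpha\neq0$.
The derivative of $\theta\mapsto H_x(\rho^\theta)$ at $0$ is nonpositive, so Taylor's formula gives
\begin{equation}\label{taylor}
H_x(\rho')\le\Psi(x)-\int_0^1(1-\theta)Q(\theta)\dd\theta.
\end{equation}
On the other hand, we order $A$ by decreasing $|y_\alpha|$ and use \eqref{beta2}.
Since $\sum_\alpha\rho^\theta_\alpha+\sum_nn^{-2}\le3$, we get
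\[
e\cdot y\le\frac12Q(\theta)+\frac12\sum_{e_\alpha\ne0}\frac{\rho_\alpha^\theta\,y_\alpha^2}{\beta(\rho_\alpha^\theta)}\le\frac12Q(\theta)+\frac32G^2.
\]
Integrate this against $2(1-\theta)\dd\theta$ and add \eqref{taylor}.
The result is
\[
H_{x+y}(\rho')=H_x(\rho')+e\cdot y+\rho(x)\cdot y\le\Psi(x)+\rho(x)\cdot y+\tfrac32G^2,
\]
which proves \eqref{smooth}.

Now take $x=X_n=\sum_{i<n}Y_i$, $y=Y_n$ and $G=G_n$ in \eqref{smooth}.
Since $\rho(X_n)$ is $\cF_n$-measurable, the linear term has mean zero.
Summing over $n$, we conclude that
\[
\bE\max_\alpha\sum_nY_n^\alpha\le\bE\Psi(X_{n_1})\le\Psi(0)+\tfrac32\,\bE\sum_nG_n^2\le12.
\]

\subsection{Estimate \eqref{core} in case (II)}\label{caseII}
Here we use that $\vartheta_{n+k}$ decreases in time once it is nonzero.
For $k\in\Z$, define the stopping time
\[
\fn(k):=\min\big\{n:\ n+k\ge2,\ G_n>(n+k)^{-2}\big\},\qquad\min\emptyset:=\infty.
\]
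Let $k=k(\alpha)$.
Then $\sum_{n<\fn(k)}|Y_n^\alpha|\le\sum_{i\ge2}\vartheta_i\,i^{-2}\le1$, so we only need to consider $Z^\alpha:=\sum_{n\ge\fn(k)}Y_n^\alpha$.

On the event $\{\fn(k)=n\}\in\cF_n$, we have $|Y_i^\alpha|\le\vartheta_{n+k}G_i$ for all $i\ge n$.
Hoeffding's lemma gives $\bE[e^{\theta Y_i^\alpha}\,|\,\cF_i]\le\exp(\theta^2\vartheta_{n+k}^2G_i^2/2)$ there.
Hence the partial products of $\exp(\theta Y_i^\alpha-\theta^2\vartheta_{n+k}^2G_i^2/2)$ form a supermartingale.
As $\sum_iG_i^2\le1$, the choice $\theta=\lambda\log(n+k)$ yields
\[
\bP(Z^\alpha>\lambda\,|\,\cF_n)\le(n+k)^{-\lambda^2/2}\qquad\text{on }\{\fn(k)=n\}.
\]
On the same event $(n+k)^{-4}<G_n^2$.
So, for $\lambda^2\ge12$, the right-hand side is at most $2^{6-\lambda^2/2}(n+k)^{-2}G_n^2$.
Summing over $\alpha$ and $n$, we obtain
\[
\bP\big(\max_\alpha Z^\alpha>\lambda\big)\le L\,2^{6-\lambda^2/2}\,\bE\sum_nG_n^2\sum_{k\ge2-n}(n+k)^{-2}\le L\,2^{6-\lambda^2/2}.
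\]
Therefore $\bE\max_\alpha Z^\alpha\le\int_0^\infty\min\{1,L2^{6-\lambda^2/2}\}\dd\lambda\lesssim\sqrt{\log(2L)}$.
This completes the proof of \eqref{core}.

\section{Proofs of Theorem~\ref{thm1}~(2) and Theorem~\ref{thm3}}

In this section $\varphi$ is a Schwartz function such that $\operatorname{supp}\wh\varphi\subset B(0,1/4)$ and $|\varphi(x)|\ge1$ for $|x|\le\sqrt d$.
By scaling, $\|\cM_m^E\|$ does not change when $m$ or $E$ is dilated.

\subsection{Useful lemmas}
The first lemma reduces both theorems to lower bounds for operator norms.

\begin{lemma}\label{baire}
Let $\mathcal X$ be a Fr\'echet space continuously embedded in $L^\infty(\R^d)$.
If $\|\cM_m^E\|<\infty$ for every $m\in\mathcal X$, then $m\mapsto\|\cM_m^E\|$ is a continuous seminorm on $\mathcal X$.
\end{lemma}

\begin{proof}
We have $|\cM_m^Ef-\cM_{m'}^Ef|\le\|m-m'\|_\infty\|\wh f\|_1$.
By Fatou's lemma the seminorm is lower semicontinuous, and by Baire's theorem it is continuous.
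\end{proof}

The second lemma contains the counterexample to \eqref{conj}.
The dilations are indexed by the leaves of a binary tree.
At each point, the signs of the successive frequency components of $f$ select a branch, and the leaf at its end gives a dilate of $m$ which matches all these signs.

\begin{lemma}\label{tree}
Let $v_1,\dots,v_H>0$, $V:=(\sum_hv_h^2)^{1/2}$ and $v_\infty:=\max_hv_h$.
For $i\in\Z$, define
\[
a_i:=\begin{cases}
v_h&\text{if }\ 0\le i+4^h<2^{h-1}\text{ for some }1\le h\le H,\\
-v_h&\text{if }\ {-2^{h-1}}\le i+4^h<0\text{ for some }1\le h\le H,\\
0&\text{otherwise,}
\end{cases}
\]
and let $m:=\sum_ia_i\chi(2^{-10i}\,\cdot\,)$.
If $E_{10k}\ne\emptyset$ for $0\le k<2^H$, then
\[
\|\cM_m^E\|\ge cV-Cv_\infty,
\]
where $c,C>0$ depend only on $d$ and $p$.
\end{lemma}

\begin{proof}
For $0\le h\le H$, let $\cD_h$ be the partition of $\{0,\dots,2^H-1\}$ into blocks of $2^h$ consecutive integers.
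If $h\ge1$ and $I\in\cD_h$, let $I^-$ and $I^+$ be the left and right halves of $I$, and put
\[
j(I):=-\min I^+-4^h,\qquad\nu_I:=2^{10j(I)}.
\]
The definitions are arranged so that
\begin{equation}\label{signs}
a_{j(I)+k}=\pm v_h\qquad\text{for }k\in I^\pm.
\end{equation}
Since $j(I)$ is an odd multiple of $2^{h-1}$, it determines $h$ and then $I$.
Thus the $\nu_I$ are distinct.
If $h\ge2$, then
\begin{equation}\label{gap}
j(I^\pm)-j(I)=4^h-4^{h-1}\mp2^{h-2}\ge h.
\end{equation}
In particular, every $\nu_I$ is an integer multiple of the frequency $\nu_0$ of the root $I_0:=\{0,\dots,2^H-1\}$.
We write $\langle\,\cdot\,\rangle$ for the mean value of a $\nu_0^{-1}$-periodic function on $\R$.

Let $P_h$ be the Fej\'er mean of order $4^h$ of the function $\operatorname{sgn}\cos2\pi y$.
Then $-1\le P_h\le1$, and $\|P_h-\operatorname{sgn}\cos2\pi(\cdot)\|_{L^2(0,1)}\lesssim2^{-h}$ by Parseval's identity.
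Thus
\begin{equation}\label{fejer}
\int_0^1(1-P_h^2)\lesssim2^{-h},\qquad
\int_0^1P_h(y)\cos2\pi y\dd y=\frac2\pi\cdot\frac{4^h}{4^h+1}\ge\frac12.
\end{equation}
Define trigonometric polynomials by
\[
\rho_{I_0}:=1,\qquad\rho_{I^\pm}(y):=\rho_I(y)\,\frac{1\pm P_h(\nu_Iy)}2\quad(I\in\cD_h,\ h\ge1).
\]
They are nonnegative, $\rho_I=\sum_{k\in I}\rho_{\{k\}}$, and $\sum_{I\in\cD_h}\rho_I=1$ for each $h$.
For $I\in\cD_h$ with $h\ge1$, the spectrum of $\rho_I$ lies in $[-\nu_I/4,\nu_I/4]$.
This follows by induction from the root, since $(\frac14+4^h)\nu_I\le\frac14\nu_{I^\pm}$ by \eqref{gap}.
Consequently, for every $1$-periodic trigonometric polynomial $P$,
\begin{equation}\label{indep}
\Big\langle\sum_{I\in\cD_h}\rho_I\,P(\nu_I\,\cdot\,)\Big\rangle=\sum_{I\in\cD_h}\langle\rho_I\rangle\int_0^1P=\int_0^1P.
\end{equation}

We next check that the $\rho_I$ are close to indicator functions.
Let
\[
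e_h:=\sum_{I\in\cD_h}\rho_I(1-\rho_I)=1-\sum_{I\in\cD_h}\rho_I^2.
\]
Then $e_H=0$ and
\[
e_{h-1}-e_h=\frac12\sum_{I\in\cD_h}\rho_I^2\big(1-P_h(\nu_I\,\cdot\,)^2\big)\le\frac12\sum_{I\in\cD_h}\rho_I\big(1-P_h(\nu_I\,\cdot\,)^2\big).
\]
By \eqref{fejer} and \eqref{indep}, it follows that
\begin{equation}\label{eh}
\langle e_h\rangle\lesssim2^{-h}.
\end{equation}

Our test function is
\[
f(x):=\varphi(\nu_0x)\sum_{h=1}^H\sum_{I\in\cD_h}g_I(x_1),\qquad g_I(y):=v_h\,\rho_I(y)\cos(2\pi\nu_Iy).
\]
The term indexed by $I$ has spectrum in $\{\nu_I/2\le|\xi|\le3\nu_I/2\}$, and $\sum_Ig_I^2\le V^2$.
Hence the Littlewood--Paley inequality gives
\begin{equation}\label{fnorm}
\|f\|_p\lesssim V\nu_0^{-d/p}.
\end{equation}
For $0\le k<2^H$, choose $t_k\in E\cap[2^{10k},2^{10k+1}]$.
On the annulus just described, $m(t_k\xi)=a_{j(I)+k}$.
Since $(\rho_{\{k\}})_k$ is a probability vector at each point,
\[
\cM_m^Ef(x)\ge|\varphi(\nu_0x)|\,|Z(x_1)|,\qquad Z:=\sum_Ig_I\sum_k\rho_{\{k\}}\,a_{j(I)+k}.
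\]
Let $I\in\cD_h$.
By \eqref{signs}, the terms with $k\in I$ contribute $v_h(\rho_{I^+}-\rho_{I^-})=v_h\rho_IP_h(\nu_I\,\cdot\,)$ to the inner sum.
The other terms contribute at most $v_\infty(1-\rho_I)$ in absolute value.
So the inner sum differs from $v_hP_h(\nu_I\,\cdot\,)$ by at most $2v_\infty(1-\rho_I)$, and
\[
Z(y)\ge\sum_{h=1}^Hv_h^2\sum_{I\in\cD_h}\rho_I(y)P_h(\nu_Iy)\cos(2\pi\nu_Iy)-2v_\infty^2\sum_{h=1}^He_h(y).
\]
From \eqref{fejer}--\eqref{eh} we get $\langle Z\rangle\ge V^2/2-Cv_\infty^2$.
Integration over $[0,\nu_0^{-1}]^d$ gives $\|\cM_m^Ef\|_p\ge\nu_0^{-d/p}\langle Z\rangle$.
Together with \eqref{fnorm} and $v_\infty\le V$, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
Assume (2).
Then $\omega_j\le\omega_j1_{j\le1}+C_0\vartheta_j$ for some $C_0$, and $\|(\omega_j1_{j\le1})_j\|_\Lambda<\infty$.
Hence (1) follows from Theorem~\ref{thm2}.

Assume (1).
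The multipliers satisfying \eqref{class} form a Fr\'echet space, with the best constants $C_\gamma$ as seminorms.
By Lemma~\ref{baire}, $\|\cM_m^E\|$ is bounded on its bounded subsets.
For each $H$, a dilate of $E$ satisfies the hypothesis of Lemma~\ref{tree}, so the conclusion of that lemma holds for $E$ itself.
The terms of $m$ with coefficients $\pm v_h$ contribute to $m(2^j\,\cdot\,)\wh\psi$ only if $-20\cdot4^h\le j\le0$.

First take $v_h:=\omega_{-20\cdot4^h}$.
By the monotonicity of $\omega$, the resulting multipliers satisfy \eqref{class} uniformly in $H$.
Since $v_\infty\le\omega_0$, Lemma~\ref{tree} shows that $\sum_{h\ge1}\omega_{-20\cdot4^h}^2<\infty$.
By Cauchy's condensation test, $\sum_{j\ge1}\omega_{-j}^2/j<\infty$.

Next take $v_h:=\omega_{20\cdot4^H}$ for all $h\le H$.
The dilates $m(2^{-20\cdot4^H}\,\cdot\,)$ have nonzero dyadic pieces only for $0\le j\le20\cdot4^H$, so they satisfy \eqref{class} uniformly in $H$.
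Lemma~\ref{tree} now shows that $\sup_H\sqrt H\,\omega_{20\cdot4^H}<\infty$.
By monotonicity, $\sup_{j\ge2}\omega_j\sqrt{\log j}<\infty$.\qed

\subsection{Proof of Theorem~\ref{thm1}~(2)}
For $s'>s$, the space $\Sigma^q(B_\infty^{s'})$ is contained in $\Sigma^q(B_{p_0}^s)\cap\Sigma^q(B_\infty^s)$.
In view of Lemma~\ref{baire}, it is therefore enough to show that, for $s>0$, the inequality
\begin{equation}\label{assume}
\|\cM_m^E\|\lesssim\|m\|_{\Sigma^q(B_\infty^s)}
\end{equation}
implies $s\ge s_{p,q}(E)$.
We combine the usual test multipliers for the H\"ormander theorem, namely imaginary powers and sums with random signs, with translations adapted to $E$.

Let $R\ge1$, and let $F\subset\Z$ be a finite set with
\[
S:=\min\Big\{R^d,\sum_{k\in F}N(E_k,1/R)\Big\}>0.
\]
Passing to a residue class modulo $10$ reduces $S$ by at most a factor $10$ and does not increase $\#F$.
So we may assume that $F$ is $10$-separated.
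For $k\in F$, let $\cT_k$ be a maximal $1/R$-separated subset of $E_k$; then $\#\cT_k\gtrsim N(E_k,1/R)$.
Put
\[
(L,\lambda):=(1,R)\quad\text{if }p\ge2,\qquad(L,\lambda):=(\lceil R^d/S\rceil,0)\quad\text{if }p<2.
\]

We first find points $z_{k,l}\in B(0,3R)$, $k\in F$, $1\le l\le L$, such that
\begin{equation}\label{cover}
\Omega:=\bigcup_{k\in F}\bigcup_{l=1}^L\bigcup_{t\in\cT_k}B(tz_{k,l},1)\quad\text{satisfies}\quad|\Omega|\gtrsim LS.
\end{equation}
Choose them independently and uniformly at random, and let $R\le|x|\le2R$.
For fixed $k$, the balls $B(x/t,1/8)$, $t\in\cT_k$, are disjoint and lie in $B(0,3R)$.
If some $z_{k,l}$ falls in one of them, then $x\in\Omega$.
Since $LS\le2R^d$, we have
\[
\bP(x\in\Omega)\ge1-\exp\Big(-cLR^{-d}\sum_{k\in F}\#\cT_k\Big)\gtrsim LSR^{-d}.
\]
Thus $\bE|\Omega|\gtrsim LS$, and we fix a choice for which \eqref{cover} holds.

With independent random signs $\epsilon_1,\dots,\epsilon_L$, let
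\[
h_k(\xi):=\chi(\xi)|\xi|^{i\lambda}\sum_{l=1}^L\epsilon_le^{-2\pi iz_{k,l}\cdot\xi},\qquad m:=\sum_{k\in F}h_k(2^{-k}\,\cdot\,).
\]
For $q\le r<\infty$, Khintchine's inequality gives $(\bE\|\partial^\gamma h_k\|_r^r)^{1/r}\le C_{\gamma,r} R^{|\gamma|}L^{1/2}$.
Taking $r$ large and using Lemma~\ref{besov}~(3), (4), we find that for all $\sigma,\eps>0$,
\begin{equation}\label{hk}
\big(\bE\|h_k\|_{B_\infty^\sigma}^q\big)^{1/q}\lesssim R^{\sigma+\eps}L^{1/2}.
\end{equation}
Hence $\bE\|m\|_{\Sigma^q(B_\infty^s)}\lesssim(\#F)^{1/q}R^{s+\eps}L^{1/2}$.

Let $\eta(x):=e^{2\pi ix_1}\varphi(x)$ and $\wh f(\xi):=|\xi|^{-i\lambda}\wh\eta(\xi)$.
If $p<2$, then $\|f\|_p\lesssim1$.
If $p\ge2$, then $\|f\|_\infty\lesssim R^{-d/2}$ by stationary phase, because the Hessian of $\log|\xi|$ is nondegenerate.
As $\|f\|_2\lesssim1$, this gives $\|f\|_p\lesssim R^{-d/p_0}$.
For $k\in F$ and $t\in\cT_k$, we have $2^kt\in E$ and
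\[
T_{m(2^kt\,\cdot\,)}f(x)=t^{i\lambda}\sum_{l=1}^L\epsilon_l\,\eta(x-tz_{k,l}).
\]
The expected modulus of this sum is at least $\max_l|\eta(x-tz_{k,l})|$.
So $\bE\cM_m^Ef\ge1$ on $\Omega$, and by Minkowski's inequality $\bE\|\cM_m^Ef\|_p\gtrsim(LS)^{1/p}$.
Now \eqref{assume} yields
\[
(LS)^{1/p}\lesssim(\#F)^{1/q}R^{s+\eps}L^{1/2}\|f\|_p.
\]
Inserting the value of $L$ and the bound for $\|f\|_p$, we obtain in both cases
\begin{equation}\label{final}
R^{d/p_0}\Big(\frac S{(\#F)^{p_+/q}}\Big)^{1/p_+}\lesssim R^{s+\eps}.
\end{equation}
Take the supremum over $F$, then let $R\to\infty$ and $\eps\to0$.
This gives $s\ge s_{p,q}(E)$.\qed

\begin{remark}\label{rmkDV}
Suppose that $\cM_m^E$ is bounded on $L^p(\R^d)$ for all $m$ in the Fr\'echet space of Example (1).
Repeat the argument above with $F=\{k\}$, and note that $h_k(\,\cdot\,/R)$ is a dilate of $m$.
By \eqref{hk}, each seminorm of $h_k(\,\cdot\,/R)$ in this space has expectation $\lesssim R^{a+\eps}L^{1/2}$.
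Lemma~\ref{baire} then gives \eqref{final} with $\#F=1$ and $s=a$.
Hence $a\ge d/p_0+\kappa(E)/p_+$.
\end{remark}

\end{document}
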